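# A short proof of the extremal sizes of subspace partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heden, Lehmann, Năstase and Sissokho determined the minimum size of a subspace partition of $\mathbb F_q^n$ with given largest dimension, and the maximum size of one with given smallest dimension. We give a short, self-contained proof of their theorem. The difficult part is the lower bound on the minimum size. We obtain it with no case distinction, by listing the members in decreasing order of dimension and examining a single one of them.

## 1. The theorem and earlier work

Let $V$ be an $n$-dimensional vector space over $\mathbb F_q$. A *partition* of $V$ is a set of nonzero subspaces such that every nonzero vector lies in exactly one of them. Its *size* is its number of members. Let $\sigma_q(n,t)$ be the minimum size of a partition whose largest member has dimension $t$. Let $\rho_q(n,t)$ be the maximum size of a partition whose smallest member has dimension $t$.

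**Theorem** (Heden, Lehmann, Năstase and Sissokho [3, Theorem 1]). *Let $n=kt+r$ with $k\ge 2$ and $0\le r<t$. Put*
$$s=t+r,\qquad L=q^{s}\sum_{i=0}^{k-2}q^{it}.$$
*Then $\rho_q(n,t)=L+1$. If $r\ge1$, then also*
$$\sigma_q(n,t)=L+q^{\lceil s/2\rceil}+1 .$$

Before this, Beutelspacher had shown that $\sigma_q(n,t)\ge q^{\lceil n/2\rceil}+1$ (see [3]), and Năstase and Sissokho [9] had determined $\sigma_q(2t+1,t)$.

**The known proof.** To my knowledge, the proof in [3] is the only one in the literature. Later papers such as [10] quote the result. Almost all the work lies in the lower bound for $\sigma_q(n,t)$, which is proved in four cases. The argument first splits according to whether some member has dimension in $[\lceil s/2\rceil,t)$. Each branch splits again according to the types of hyperplanes that occur. It counts the hyperplanes through single members and through pairs of members, derives two different upper bounds on the number of $t$-dimensional members, and follows each with its own packing estimate.

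**What is new.** The contribution of this note is a simpler proof of that lower bound. Suppose the partition has $L+m$ members and its $(L+1)$-st largest member has dimension $d$. We show that
$$m>q^{s-d}\qquad\text{and}\qquad m>q^{d},$$
and the bound follows at once. The first inequality is a count of vectors, and the second comes from a single average. The proof needs no cases, no hyperplane types, no count over pairs of members, and no bound on the number of $t$-dimensional members.

**What is borrowed.** Part (a) of the lemma below is the "second packing condition" of Lehmann and Heden [8]. Averaging over hyperplanes and then using divisibility is a standard technique for partial spreads and for the smallest members of a partition [1, 6, 7]. The weighted average in part (b) also appears, taken over the small members rather than the large ones, in Năstase and Sissokho's study of supertails [10, Section 3]. The upper bound for $\rho_q(n,t)$ was already short in [3], and we keep that argument. The construction is due to Herzog and Schönheim [5], Beutelspacher [1] and Bu [2]. Everything we use is proved below.

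## 2. A lemma

We write $|U|=q^{\dim U}$ for the number of vectors in a subspace $U$.

**Lemma.** *Let $U_1,\dots,U_N$ be a partition of $V$, with $|U_1|\ge\dots\ge|U_N|$.*

*(a) For every nonzero linear form $f$ on $V$,*
$$\sum_{i:\ U_i\subseteq\ker f}|U_i|=N-1 .$$

*(b) If $1\le j<N$, then one of the integers $j,j+1,\dots,N-1$ is divisible by $|U_j|$.*

*Proof.* (a) Counting the nonzero vectors, and then the vectors $v$ with $f(v)=1$, gives
$$\sum_{i=1}^N|U_i|=q^n+N-1,\qquad \sum_{i:\ U_i\not\subseteq\ker f}\frac{|U_i|}{q}=q^{n-1}.$$
Subtract $q$ times the second equation from the first.

(b) Let $w(f)$ be the part of the sum in (a) that comes from indices $i\le j$. It is at most $N-1$, and it is divisible by $|U_j|$ because each of its terms is. So it suffices to find a nonzero $f$ with $w(f)>j-1$.

Of the $q^n-1$ nonzero forms, exactly $q^n/|U_i|-1$ vanish on $U_i$. Hence the average of $w(f)$ over the nonzero forms is
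$$\sum_{i\le j}\frac{q^n-|U_i|}{q^n-1}\;=\;j-\frac{\sum_{i\le j}(|U_i|-1)}{q^n-1}\;>\;j-1 .$$
The inequality holds because $U_1,\dots,U_j$ do not cover $V$. ∎

## 3. Proof of the theorem

The two bounds use only the following evident properties of $L$:
$$q^t\mid L,\qquad L(q^t-1)=q^n-q^s .$$

**Lower bound for $\sigma_q(n,t)$.** Let $r\ge 1$, so that $s>t$. Take a partition $U_1,\dots,U_N$ into subspaces of dimension at most $t$, ordered as in the lemma, and write $N=L+m$. Since
$$(L+1)(q^t-1)=q^n-q^s+q^t-1<q^n-1,$$
we have $m\ge2$. Let $d=\dim U_{L+1}$.

The first $L$ members contain at most $L(q^t-1)=q^n-q^s$ nonzero vectors, so the last $m$ members contain at least $q^s-1$. Thus $m(q^d-1)\ge q^s-1$. As $m\ge 2$, this gives $mq^d>q^s$, that is,
$$m>q^{s-d}. \tag{1}$$

By part (b) of the lemma with $j=L+1$, one of $L+1,\dots,L+m-1$ is divisible by $q^d$. So is $L$, because $d\le t$. Hence
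$$m>q^{d}. \tag{2}$$

One of the integers $d$ and $s-d$ is at least $\lceil s/2\rceil$. Therefore $N=L+m\ge L+q^{\lceil s/2\rceil}+1$.

**Upper bound for $\rho_q(n,t)$.** Take a partition into $N$ subspaces of dimension at least $t$. By part (a) of the lemma, $q^t$ divides $N-1$, and it also divides $L$. So if $N>L+1$, then $N\ge L+q^t+1$. Since $s<2t$, the members would then contain at least
$$(L+q^t+1)(q^t-1)=q^n-q^s+q^{2t}-1>q^n-1$$
nonzero vectors, which is impossible. Hence $N\le L+1$.

**Both bounds are attained.** For $a\ge b\ge1$, a space of dimension $a+b$ has a partition into one subspace of dimension $a$ and $q^a$ subspaces of dimension $b$. To see this, identify the space with $K\times W$, where $K=\mathbb F_{q^a}$ and $W$ is a $b$-dimensional $\mathbb F_q$-subspace of $K$. Take the subspaces
$$K\times\{0\}\qquad\text{and}\qquad \{(\alpha y,y):y\in W\}\quad(\alpha\in K).$$
A nonzero vector $(x,y)$ lies only in the first of these if $y=0$, and only in the one with $\alpha=x/y$ otherwise.

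Apply this with $b=t$ and $a=n-t,\,n-2t,\dots,s$ in turn, first to $V$ and then each time to the $a$-dimensional member just obtained. The result is a partition of $V$ into $q^{n-t}+\dots+q^s=L$ subspaces of dimension $t$ and one subspace of dimension $s\ge t$. Hence $\rho_q(n,t)=L+1$.

If $r\ge1$, partition the $s$-dimensional member once more, with $a=\lceil s/2\rceil\le t$ and $b=\lfloor s/2\rfloor\ge 1$. The resulting partition of $V$ has $L+q^{\lceil s/2\rceil}+1$ members and largest dimension $t$. Hence $\sigma_q(n,t)=L+q^{\lceil s/2\rceil}+1$. ∎

## 4. Two by-products

The same argument gives two further known results.

**The range $t<n<2t$.** Part (b) of the lemma with $j=1$ gives $\sigma_q(n,t)\ge q^t+1$. The construction with $a=t$ and $b=n-t$ attains this value.

**Uniqueness of the extremal type** (first proved in [4]). *In the theorem, let $r\ge1$ and let $s$ be even. Then every partition with largest dimension $t$ and size $\sigma_q(n,t)$ consists of $L$ subspaces of dimension $t$ and $q^{s/2}+1$ subspaces of dimension $s/2$.*

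Indeed, here $m=q^{s/2}+1$, so (1) and (2) force $d=s/2$. Then
$$q^n-1=\sum_{i=1}^N(|U_i|-1)\le L(q^t-1)+m(q^{s/2}-1)=q^n-1 .$$
Equality must hold term by term. So the first $L$ members have dimension $t$ and the last $m$ have dimension $s/2$.
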